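\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\pn}{\partial_{\boldsymbol n}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The sharp rate for expansions at conical points]{The sharp rate for asymptotic expansions of harmonic functions at conical boundary points}
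\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a domain in $\bR^d$, $d\geq3$, must approach a circular cone at one boundary point for every nonzero harmonic function with zero Dirichlet data to have a homogeneous leading term there. If the cone has half-angle $\rho$ and the relative error at scale $r$ is $\omega(r)$, the necessary and sufficient condition is that $\omega$ be Dini and $\int_0 r^{\pi/(2\rho)-1}\omega(r)^{-1}\,dr=\infty$. In particular, strong unique continuation holds at every point where the boundary is pointwise $C^{1,1}$, and can fail at pointwise $C^{1,\alpha}$ points for every $\alpha<1$. For an arbitrary Lipschitz cone and a Dini rate, we show that a solution either has an expansion or decays at an explicit superpolynomial rate, and we exclude the second case when the rate is a high enough power. No regularity of the boundary is assumed away from the point.
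\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\geq3$, $\Omega\subset\bR^d$ is open, $0\in\p\Omega$, and
\begin{equation}\label{eq:main}
\begin{cases}
\Delta u=0&\text{in }\Omega\cap B_1,\\
u=0&\text{on }\p\Omega\cap B_1.
\end{cases}
\end{equation}
The boundary condition means that $\zeta u\in H^1_0(\Omega)$ for all $\zeta\in C_c^\infty(B_1)$. We extend $u$ by zero, so that $|u|$ is subharmonic in $B_1$. When $\Omega$ has a tangent cone $\Gamma$ at $0$, we say that $u$ \emph{has an expansion} if
\[
u(x)=P(x)+o(|x|^m)\quad\text{as }x\to0.
\]
Here $P\not\equiv0$ is harmonic and homogeneous of degree $m$ in $\Gamma$, vanishes on $\p\Gamma$, and is extended by zero. We ask when every nonzero solution has one.

If $\p\Omega$ is regular in a whole neighborhood of $0$, the answer comes from Almgren's frequency. Vanishing of infinite order is impossible in convex and in $C^{1,\mathrm{Dini}}$ domains \cite{AEK,AE,KN}. Expansions were obtained by Felli and Ferrero \cite{FF} for regular perturbations of cones, and by Kenig and Zhao \cite{KZ} for $C^{1,\mathrm{Dini}}$ domains. For recent work on the size of the set of points of infinite order in $C^1$ domains, and on the Neumann problem, see \cite{JT} and \cite{Li}.

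Kriventsov and Li \cite{KL} showed that a condition at the single point $0$ already gives much of this. Their expansion theorem \cite[Theorem~1.6]{KL} assumes that $\p\Omega\cap B_r$ is within $Cr^{1+\alpha}$ of the boundary of a $C^{1,\mathrm{Dini}}$ or semiconvex cone. It concludes that \emph{either} $u$ has an expansion \emph{or} its doubling index tends to infinity, in which case $u$ vanishes to infinite order. They point out that no known criterion excludes the second case under such a hypothesis, even for a half-space. Our main purpose is to decide when it occurs.

By a \emph{Lipschitz cone} we mean $\Gamma=\{x_d>g(x')\}$ with $g$ Lipschitz and positively $1$-homogeneous. The \emph{circular cone} of half-angle $\rho\in(0,\pi)$ is $\Gamma_\rho=\{x:\angle(x,e_d)<\rho\}$. We always write
\[
\kappa=\pi/(2\rho).
\]

\begin{definition}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing. The point $0$ is \emph{$\omega$-conical with cone $\Gamma$} if $\dist(x,\p\Gamma)\leq C|x|\,\omega(|x|)$ for all $x$ near $0$ in the symmetric difference of $\Omega$ and $\Gamma$. We call $\omega$ \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$.
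\end{definition}

For $\omega(r)=r^\alpha$ this is the $\alpha$-conical condition of \cite{KL}, with the understanding, used there too, that $\Omega$ lies on the side of $\Gamma$.

\begin{theorem}\label{thm:main}
For $\rho\in(0,\pi)$ and nondecreasing $\omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] Whenever $\Omega\cap B_1$ is connected and $0$ is $\omega$-conical with cone $\Gamma_\rho$, every nonzero solution of \eqref{eq:main} has an expansion.
\item[(ii)] $\displaystyle\int_0^1\frac{\omega(r)}{r}\,dr<\infty$ \ and \ $\displaystyle\int_0^1\frac{r^{\kappa-1}}{\omega(r)}\,dr=\infty$.
\end{enumerate}
\end{theorem}

For the half-space, the second condition in (ii) is Osgood's condition $\int_0dr/\omega=\infty$. Thus, for connected domains with a tangent half-space, the second alternative in \cite[Theorem~1.6]{KL} never occurs when $\alpha\geq1$, and does occur for every $\alpha<1$. This is in contrast with domains of class $C^{1,\alpha}$ near $0$, where it never occurs. Connectedness is needed in (i) because a separate cusp along $\p\Gamma$ carries a solution of infinite order.

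Theorem \ref{thm:main} is deduced from three results about more general cones.

\begin{theorem}\label{thm:dich}
Let $\Gamma$ be a Lipschitz cone, let $\omega$ be Dini, and let $0$ be $\omega$-conical with cone $\Gamma$. Every solution of \eqref{eq:main} satisfies exactly one of the following.
\begin{enumerate}
\item[(a)] It has an expansion, and near $0$
\[
|u(x)-P(x)|\leq C|x|^m\,\widetilde\omega(|x|)^\gamma,\qquad
\widetilde\omega(r)=\int_0^r\frac{\omega(s)}{s}\,ds+r^\beta\int_r^1\frac{\omega(s)}{s^{1+\beta}}\,ds.
\]
Here $m+\beta$ is the next larger degree of a homogeneous solution on $\Gamma$, and $\gamma\in(0,1]$ depends only on $\Gamma$. One can take $\gamma=1$ if $g$ is locally $C^{1,\mathrm{Dini}}$ or locally semiconvex away from $0$.
\item[(b)] For every $\delta\in(0,1)$, and also for $\delta=0$ if $\Gamma$ is circular, there are $C,c>0$ such that
\begin{equation}\label{eq:decay}
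\sup_{B_r}|u|\leq C\exp\Big(-c\int_{Cr}^1\frac{ds}{s\,\omega(s)^{1-\delta}}\Big)\quad\text{for small }r.
\end{equation}
\end{enumerate}
\end{theorem}

This extends \cite[Theorem~1.6]{KL} to Lipschitz cones and Dini rates. For the cones considered there and $\omega=r^\alpha$, the remainder is $O(|x|^{m+\min\{\alpha,\beta\}})$, with a logarithm if $\alpha=\beta$. First order estimates under a pointwise Dini condition at a flat point are well known; see for instance \cite{LWZ}.

\begin{theorem}\label{thm:ucp}
In Theorem \ref{thm:dich}, suppose also that $\Omega\cap B_1$ is connected and that $\Gamma$ contains a rotated copy of $\Gamma_\rho$. If
\begin{equation}\label{eq:osgood}
\int_0^1\frac{r^{\kappa-1}}{\omega(r)^{1-\delta}}\,dr=\infty
\end{equation}
for some $\delta$ allowed in {\rm(b)}, then every nonzero solution satisfies {\rm(a)}. In particular, this is so if $\omega(r)=r^\alpha$ with $\alpha>\kappa$.
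\end{theorem}

\begin{theorem}\label{thm:ex}
Let $\Gamma$ be a Lipschitz cone with $g$ real analytic away from $0$, contained in a rotated copy of $\Gamma_\rho$. Let $\omega$ be nondecreasing, with $\int_0^1r^{\kappa-1}\omega(r)^{-1}\,dr<\infty$. Then there is a connected open set $\Omega\subset B_1$, for which $0$ is $\omega$-conical with cone $\Gamma$, and a nonzero solution of \eqref{eq:main} vanishing to infinite order at $0$.
\end{theorem}

\begin{remark}
For an analytic cone, the critical exponent $\alpha$ therefore lies between $\pi/(2\rho_{\rm out})$ and $\pi/(2\rho_{\rm in})$, where $\rho_{\rm out}$ and $\rho_{\rm in}$ are the circumradius and inradius of the cross-section. We do not determine it for noncircular cones. Also, the domains in Theorem \ref{thm:ex} are not graphs, and we make no claim about the critical rate within the class of graphs.
\end{remark}

The proof of Theorem \ref{thm:dich} takes only one piece of information from the rough boundary, namely the energy identity. We combine it with shifts across the boundary layer, in the spirit of Savar\'e and Schimperna \cite{SS}, but with differences of high order and after a Fourier transform in $\log|x|$. Part (a) then follows by asymptotic integration (compare \cite{KM}). Part (b) uses a convexified weight, as is customary for Carleman estimates (compare \cite{KT}). The passage between harmonic functions and holomorphic functions in a sector has its roots in the Phragm\'en--Lindel\"of theorems of Arshon and Evgrafov \cite{ArE}, and the kernel in Lemma \ref{lem:PL} is modeled on that of Yarmukhamedov \cite{Y}. For Theorem \ref{thm:ex} we solve a moment problem with prescribed signs by duality, as in Bernstein's weighted approximation problem \cite{Koo}. We then realize its solution by opening small windows between $\Gamma$ and two interlaced reservoirs.

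Section \ref{sec:layer} contains the boundary layer estimate. Sections \ref{sec:exp} and \ref{sec:decay} prove Theorem \ref{thm:dich}, and Section \ref{sec:ucp} proves Theorem \ref{thm:ucp}. In Section \ref{sec:ex} we construct the examples and complete the proof of Theorem \ref{thm:main}.

\section{The energy in a boundary layer}\label{sec:layer}

Put $a=(d-2)/2$, $x=e^{-t}\theta$ and $v(t,\theta)=e^{-at}u(x)$. We identify subsets of $\bR^d\setminus\{0\}$ with their images in the cylinder $\bR\times S^{d-1}$. Then
\[
\cL v=0\ \text{ in }\Omega,\qquad \cL=-\p_t^2-\Delta_\theta+a^2 .
\]
Write $\theta=(y\sin\vartheta,\cos\vartheta)$ with $y\in S^{d-2}$. The cross-section of $\Gamma$ is $\Sigma=\{\vartheta<\varrho(y)\}$, where $\varrho:S^{d-2}\to(0,\pi)$ is Lipschitz. Set $\Sigma_s=\{\vartheta<\varrho(y)+s\}$. Let $A$ be the Dirichlet realization of $-\Delta_\theta+a^2$ on $\Sigma$, with orthonormal eigenfunctions $\psi_l$ and eigenvalues $\nu_l^2$, $\nu_l>0$. The solution $e^{-\nu_lt}\psi_l$ corresponds to a homogeneous harmonic function of degree $\nu_l-a$.

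In Sections \ref{sec:layer}--\ref{sec:ucp} we work under the hypotheses of Theorem \ref{thm:dich}. Put $\epsi(t)=C\omega(e^{-t})$ with $C$ large. This function is nonincreasing and integrable. For large $t$, all cross-sections of $\Omega$ at times $\geq t$ lie between $\Sigma_{-\epsi(t)}$ and $\Sigma_{\epsi(t)}$.

For functions on $S^{d-1}$, let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. Let $(\cdot,\cdot)_1$ and $\|\cdot\|_1$ refer to the form $\int|\nabla\varphi|^2+a^2|\varphi|^2$. For a small number $\epsi>0$, set
\[
Y(\varphi)=\int_{S^{d-1}\setminus\Sigma_{-3\epsi}}|\nabla\varphi|^2 .
\]
If $\varphi$ vanishes outside $\Sigma_\epsi$, integration along meridians gives
\begin{equation}\label{eq:poinc}
\int_{S^{d-1}\setminus\Sigma_{-3\epsi}}|\varphi|^2\leq C\epsi^2Y(\varphi).
\end{equation}
We denote by $\chi(\theta)$ a cutoff equal to $1$ on $\Sigma_{-3\epsi}$ and to $0$ outside $\Sigma_{-2\epsi}$, with $|\nabla\chi|\leq C/\epsi$.

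\subsection{An estimate on the sphere}

\begin{lemma}\label{lem:layer}
Let $\tau\geq1$, $\lambda\in\mathbb C$ with $\Re\lambda\leq\tau^2$, and $f\in L^2(S^{d-1})$. Suppose that $\varphi\in H^1(S^{d-1})$ vanishes outside $\Sigma_\epsi$ and solves $(-\Delta_\theta+a^2-\lambda)\varphi=f$ in $\Sigma_{-\epsi}$. Put
\[
\fd=\|\varphi\|_1^2-\Re\lambda\,\|\varphi\|^2-\Re(f,\varphi),\qquad
\cE=\big(\|\varphi\|_1+\|f\|+|\Im\lambda|\,\|\varphi\|\big)\|\varphi\|_1 .
\]
For every integer $n\geq1$ and all small $\epsi$,
\begin{equation}\label{eq:layer1}
cY(\varphi)\leq\fd+C\epsi\cE+C\tau^2(\epsi\tau)^{2n}\|\varphi\|^2 .
\end{equation}
If $\Gamma$ is circular, $|\lambda|\leq5\tau^2$, and $\epsi\tau$ is small, then
\begin{equation}\label{eq:layer2}
cY(\varphi)\leq\fd+C\epsi\big(\cE+\tau^2\|\varphi\|^2\big)+\|f\|\,\|\varphi\| .
\end{equation}
The constants and the smallness depend only on $\Gamma$ and $n$.
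\end{lemma}

\begin{proof}
Take a smooth vector field $-\eta(\vartheta)\p_\vartheta$ that vanishes near the poles, with $\eta=1$ near the range of $\varrho$. Transport by its flow, multiplied by the square root of the Jacobian, is a unitary group $U_s=e^{isD}$ on $L^2(S^{d-1})$. The generator is a first order operator, so $\|D\psi\|\leq M\|\psi\|_1$ for some $M$. Moreover, for $|s|\leq1$,
\[
|(U_s\psi,U_s\psi')_1-(\psi,\psi')_1|\leq C|s|\,\|\psi\|_1\|\psi'\|_1 .
\]

Let $U=U_{4\epsi}$ and $\fq(\psi,\psi')=\Re(\psi,\psi')_1-\Re\lambda\,\Re(\psi,\psi')$. For $1\leq k\leq n$, the function $U^k\varphi$ vanishes outside $\Sigma_{-3\epsi}$, so we may test the equation with it. Since $\|U^k\varphi-\varphi\|\leq C\epsi\|\varphi\|_1$, we get
\[
\fq(\varphi,U^k\varphi)=\Re(f+i\Im\lambda\,\varphi,U^k\varphi)=\Re(f,\varphi)+O(\epsi\cE).
\]
Hence, for $0\leq j,k\leq n$,
\[
\fq(U^j\varphi,U^k\varphi)=\Re(f,\varphi)+\delta_{jk}\fd+O(\epsi\cE).
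\]
Let $p=(1-U)^n\varphi$. The coefficients of $(1-U)^n$ sum to zero, so $\fq(p,p)=\binom{2n}{n}\fd+O(\epsi\cE)$. Splitting the spectrum of $D$ at $|D|=2M\tau$ gives
\[
\|p\|^2\leq(8M\epsi\tau)^{2n}\|\varphi\|^2+\tfrac14\tau^{-2}\|p\|_1^2 .
\]
Thus $\fq(p,p)\geq\frac34\|p\|_1^2-C\tau^2(\epsi\tau)^{2n}\|\varphi\|^2$. Since $p=\varphi$ outside $\Sigma_{-3\epsi}$, we have $\|p\|_1^2\geq Y(\varphi)$. This proves \eqref{eq:layer1}.

For \eqref{eq:layer2}, expand in spherical harmonics of $y$. By orthogonality and the Cauchy--Schwarz inequality it suffices to treat one harmonic, with eigenvalue $\Lambda$. If $\Lambda\geq2\tau^2$, then $\|\varphi\|_1^2\geq2\tau^2\|\varphi\|^2$, and so $\fd+\|f\|\|\varphi\|\geq\frac12\|\varphi\|_1^2$. Otherwise, regard $\varphi$ and $f$ as functions of $\vartheta$. On $I=[\rho/2,\rho-2\epsi]$,
\[
-\varphi''-(d-2)\cot\vartheta\,\varphi'+W\varphi=f+i\Im\lambda\,\varphi,
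\]
where $W$ is real and $|W|+|W'|\leq C\tau^2$. Let $J=\cE+\tau^2\|\varphi\|^2$ and $E=|\varphi'|^2-W|\varphi|^2$. The equation gives $\int_I|E|+|E'|\leq CJ$, so $|E|\leq CJ$ on $I$. At $\vartheta=\rho-3\epsi$ we therefore have, with $Y=Y(\varphi)$,
\[
|\varphi|^2\leq C\epsi Y,\qquad|\varphi'|^2\leq C(J+\tau^2\epsi Y).
\]
Integrating by parts on $\Sigma_{-3\epsi}$ and using \eqref{eq:poinc} on its complement, we obtain
\begin{align*}
\fd&\geq Y-C\tau^2\epsi^2Y-\|f\|\|\varphi\|-C\sqrt{\epsi Y}\sqrt{J+\tau^2\epsi Y}\\
&\geq\tfrac12Y-C\epsi J-\|f\|\|\varphi\| .\qedhere
\end{align*}
\end{proof}

\subsection{The energy identity}

Let $T$ be large, $\epsi=\epsi(T)$, $\tau\geq0$ and $\zeta\in C_c^\infty((T,\infty))$. Put
\begin{equation}\label{eq:VF}
V=e^{\tau t}\zeta v,\qquad F=-e^{\tau t}(2\zeta'v_t+\zeta''v),
\end{equation}
and let $\varphi_\xi=\int e^{i\xi t}V\,dt$ and $f_\xi=\int e^{i\xi t}F\,dt$. Then $\varphi_\xi$ and $f_\xi$ satisfy the equation and the support condition of Lemma \ref{lem:layer}, with $\lambda=(\tau+i\xi)^2$. Testing $\cL(\zeta v)=e^{-\tau t}F$ in $\Omega$ with $e^{\tau t}V\in H_0^1(\Omega)$ gives
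\[
\iint V_t^2+|\nabla_\theta V|^2+(a^2-\tau^2)V^2-FV=0.
\]
By Plancherel's theorem, this says that the corresponding quantities $\fd_\xi$ satisfy
\begin{equation}\label{eq:energy}
\int_\bR\fd_\xi\,d\xi=0 .
\end{equation}

For large integers $j$, let $\|\cdot\|_{(j)}$ be the $L^2$ norm over $\{|t-j|\leq3\}$, and put $b_j=\|v\|_{(j)}$ and $\epsi_j=\epsi(j-3)$.

\begin{lemma}\label{lem:Y}
With $\epsi=\epsi_j$, we have $\int_{j-2}^{j+2}Y(v(t))\,dt\leq C\epsi_jb_j^2$. Also $Y(\varphi)\leq C\epsi_j\|A\varphi\|^2$ for all $\varphi$ in the domain of $A$.
\end{lemma}

\begin{proof}
Use \eqref{eq:layer1} with $\tau=n=1$, so that its last term is at most $C\epsi\cE$. For the second claim take $\lambda=0$ and $f=A\varphi$, which gives $\fd=0$.

For the first claim, use \eqref{eq:VF} with no exponential weight, so that $\lambda=-\xi^2$. Take $\zeta=1$ on $\{|t-j|\leq2\}$, supported in $\{|t-j|<5/2\}$. Integrate in $\xi$ and use \eqref{eq:energy}. Caccioppoli's inequality gives $\int\cE_\xi\,d\xi\leq Cb_j^2$.
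\end{proof}

\section{Expansions at points of finite order}\label{sec:exp}

Here we show that $u$ either satisfies (a) or vanishes to infinite order.

\subsection{Step 1}

On $\bR\times\Sigma$, regard $\cL=-\p_t^2+A$ as an invertible self-adjoint operator. Its graph norm controls $\varphi_{tt}$, $A\varphi$ and $\nabla\varphi$ in $L^2$. We claim that if $\varphi$ is in its domain and is supported in $\{|t-j|\leq1\}$, then
\begin{equation}\label{eq:weak}
\Big|\iint_{\bR\times\Sigma}v\,\cL\varphi\Big|\leq C\epsi_jb_j\|\cL\varphi\|_{L^2}.
\end{equation}
By \eqref{eq:poinc} and Lemma \ref{lem:Y} we may replace $v$ by $\chi v$. Testing the equation for $v$ with $\chi\varphi$, we find
\[
\iint\chi v\,\cL\varphi=\iint\nabla\chi\cdot(v\nabla\varphi-\varphi\nabla v).
\]
By \eqref{eq:poinc} this is at most $C(\int_{j-1}^{j+1}Y(v))^{1/2}(\int Y(\varphi))^{1/2}$ in modulus. Lemma \ref{lem:Y} now gives \eqref{eq:weak}.

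Let $\zeta_j=\zeta(\cdot-j)$ be a smooth partition of unity on $\bR$, with $\zeta$ supported in $(-1,1)$. By \eqref{eq:weak} there are $g_j\in L^2(\bR\times\Sigma)$ such that, for all $\varphi$ in the domain of $\cL$,
\[
\iint v\,\cL(\zeta_j\varphi)=\iint g_j\,\cL\varphi,\qquad\|g_j\|_{L^2}\leq C\epsi_jb_j .
\]
For $|t-j|>1$, the $\psi_l$-coefficient of $g_j$ solves $c''=\nu_l^2c$. In particular $g_j=\sum_lc_{jl}e^{-\nu_l(t-j)}\psi_l$ for $t>j+1$.

\subsection{Step 2}

Let $\bar\nu_1<\bar\nu_2<\cdots$ be the distinct values of the $\nu_l$, and let $\bar\nu_0=0$. Suppose that
\begin{equation}\label{eq:ind}
b_j=O(e^{-\bar\nu_kj}).
\end{equation}
This holds for $k=0$, since $u$ is locally bounded. Define
\[
\widetilde g_j=g_j-\sum_{\nu_l\leq\bar\nu_k}c_{jl}e^{-\nu_l(t-j)}\psi_l,\qquad
K(n)=\begin{cases}e^{-\bar\nu_{k+1}n},&n\geq0,\\ e^{-\bar\nu_kn},&n<0.\end{cases}
\]
Then $\|\widetilde g_j\|_{(i)}\leq CK(i-j)\epsi_jb_j$. For large $J$, the series $w=\sum_{j\geq J}\widetilde g_j$ converges locally in $L^2$, and $\|w\|_{(i)}=O(e^{-\bar\nu_ki})$.

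For $t>J$, the coefficients of $v-w$ solve $c''=\nu_l^2c$. By \eqref{eq:ind}, $v-w$ is then, on $(J,\infty)\times\Sigma$, a series in the functions $e^{-\nu_lt}\psi_l$ with $\nu_l\geq\bar\nu_k$. The part of $v$ outside $\Sigma$ is controlled by \eqref{eq:poinc} and Lemma \ref{lem:Y}. Hence there is $\psi\in\ker(A-\bar\nu_k^2)$ such that
\begin{equation}\label{eq:rem}
\|v-e^{-\bar\nu_kt}\psi\|_{(i)}\leq C_Je^{-\bar\nu_{k+1}i}+C\sum_{j\geq J}K(i-j)\epsi_jb_j,\qquad i\geq J,
\end{equation}
with $C$ independent of $J$. The right side is $o(e^{-\bar\nu_ki})$, so $\psi$ does not depend on $J$.

Suppose $\psi=0$. For $M>0$, let $w_i=\min\{e^{\bar\nu_{k+1}i},Me^{\bar\nu_ki}\}$. Then $w_iK(i-j)\leq w_j$, and $S=\sup_{i\geq J}w_ib_i$ is finite. By \eqref{eq:rem},
\[
S\leq C_J+CS\sum_{j\geq J}\epsi_j .
\]
Taking $J$ large and then $M\to\infty$, we obtain \eqref{eq:ind} with $k+1$ in place of $k$. So either $u$ vanishes to infinite order, or $\psi\neq0$ for some $k\geq1$.

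\subsection{Step 3}

In the latter case, let $m=\bar\nu_k-a$, $\beta=\bar\nu_{k+1}-\bar\nu_k$ and $P=|x|^m\psi(x/|x|)$. By \eqref{eq:ind} and \eqref{eq:rem}, the $L^2$ average of $u-P$ over $\mathcal A=\{r/2<|x|<2r\}$ is at most $Cr^m\widetilde\omega(r)$.

In $B_{4r}$, both $|u|$ and $|P|$ are subharmonic and $O(r^m)$, and they vanish outside $\Gamma-Cr\omega(4r)e_d$. By the boundary H\"older estimate in this translated cone, both are at most $C'r^m\omega(4r)^\gamma$ at points of $\mathcal A$ within $Cr\omega(4r)$ of $\p\Gamma$. If $g$ is $C^{1,\mathrm{Dini}}$ or semiconvex, the boundary Lipschitz estimate gives $\gamma=1$.

In the rest of $\mathcal A$ the function $u-P$ is harmonic. Thus $(|u-P|-C'r^m\omega(4r)^\gamma)_+$ is subharmonic in $\mathcal A$. The mean value inequality and the bound $\omega(4r)\leq C\widetilde\omega(r)$ give (a).

\section{Decay at points of infinite order}\label{sec:decay}

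Fix $\delta$ as in Theorem \ref{thm:dich}(b). For a set $E$ of times, $\|\cdot\|_E$ is the $L^2$ norm over $E\times S^{d-1}$.

\subsection{A three-annulus inequality}

\begin{lemma}\label{lem:three}
There are $c_0,C_0>0$, depending only on $\Gamma$ and $\delta$, with the following property. Let $\tau,\ell\geq1$, let $t_0-4\ell$ be large, and put $\epsi=\epsi(t_0-4\ell)$. If $\epsi\tau\ell\leq c_0$ and $\tau\leq\epsi^{\delta-1}$, then
\[
\|e^{\tau t}v\|_{|t-t_0|\leq\ell}\leq C_0\|e^{\tau t}v\|_{\ell\leq|t-t_0|\leq4\ell}.
\]
\end{lemma}

\begin{proof}
Call the norm on the right $N$. In \eqref{eq:VF}, take a standard cutoff $\zeta$ equal to $1$ on $\{|t-t_0|\leq2\ell\}$ and supported in $\{|t-t_0|<3\ell\}$. Caccioppoli's inequality gives $\|F\|_\bR\leq C\tau N/\ell$. We claim that for every $\xi$, omitting the subscript,
\begin{equation}\label{eq:freq}
c\tau|\xi|\,\|\varphi\|^2\leq\fd+C\epsi\tau^2\|\varphi\|^2+C\|f\|\|\varphi\|+C\epsi\tau^{-1}\|f\|^2 .
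\end{equation}
If $|\xi|>2\tau$, this follows from $\fd+\|f\|\|\varphi\|\geq(\xi^2-\tau^2)\|\varphi\|^2$.

Let $|\xi|\leq2\tau$. Then \eqref{eq:layer2} holds. For $\delta=0$ this is part of Lemma \ref{lem:layer}. For $\delta>0$ it follows from \eqref{eq:layer1} with $2n\delta\geq1$, because then $(\epsi\tau)^{2n}\leq\epsi$.

Put $Z=Y(\varphi)+\|f\|\|\varphi\|$. Testing the equation with $\chi\varphi$ and using \eqref{eq:poinc} gives $\big|\|\varphi\|_1^2-\lambda\|\varphi\|^2\big|\leq CZ$. Its real and imaginary parts yield
\[
\|\varphi\|_1\leq\tau\|\varphi\|+C\sqrt Z,\qquad\tau|\xi|\,\|\varphi\|^2\leq CZ .
\]
Together with $|\Im\lambda|=2\tau|\xi|\leq4\tau^2$, these imply
\[
\cE\leq C\big(\tau^2\|\varphi\|^2+\tau Z+\tau^{-1}\|f\|^2\big).
\]
Insert this in \eqref{eq:layer2} and absorb the term $C\epsi\tau Z$. We find that $cZ$ is bounded by the right side of \eqref{eq:freq}, which proves the claim.

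Now $\|\varphi_\xi\|^2\leq6\ell\|V\|_\bR^2$ and $\int\|\varphi_\xi\|^2d\xi=2\pi\|V\|_\bR^2$. Hence $\int|\xi|\|\varphi_\xi\|^2d\xi\geq c\ell^{-1}\|V\|_\bR^2$. Integrate \eqref{eq:freq}, use \eqref{eq:energy}, and multiply by $\ell/\tau$. This gives
\[
c\|V\|_\bR^2\leq C\epsi\tau\ell\|V\|_\bR^2+CN\|V\|_\bR+CN^2 .
\]
The lemma follows if $c_0$ is small.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:dich}}

Assume that $u$ vanishes to infinite order. We choose $\Lambda$ large, depending only on $C_0$, then $c_1>0$ small, and then let $T$ be any sufficiently large number. Put $\tau=c_1\epsi(T)^{\delta-1}$, so that $\tau\geq100$. For $t\geq T$, define
\[
\ell(t)=1+\frac{t-T}{\tau},\qquad\phi'(t)=\tau+\Lambda\tau\Big(1-\frac1{\ell(t)}\Big),\qquad\phi(T)=0 .
\]
Then $\tau\leq\phi'\leq(1+\Lambda)\tau$ and $\phi''=\Lambda/\ell^2$. In particular $\|e^\phi v\|_{t\geq T}<\infty$.

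Let $t_0\geq T+5$ and $\ell=\ell(t_0)$. We have $t_0-4\ell\geq T+(t_0-T)/10$, so by monotonicity
\[
\epsi(t_0-4\ell)\,\phi'(t_0)\,\ell\leq(1+\Lambda)\Big(c_1+10\int_T^\infty\epsi\Big)\leq c_0 .
\]
Also $\phi'(t_0)\leq\epsi(t_0-4\ell)^{\delta-1}$. Thus Lemma \ref{lem:three} applies with exponent $\phi'(t_0)$.

On $\{|t-t_0|\leq4\ell\}$, the difference between $\phi$ and its tangent line at $t_0$ lies between $\frac\Lambda4(t-t_0)^2/\ell^2$ and $\Lambda(t-t_0)^2/\ell^2$. Hence
\[
\|e^\phi v\|_{|t-t_0|\leq\ell/4}\leq C_0e^{-3\Lambda/16}\|e^\phi v\|_{|t-t_0|\leq4\ell}.
\]
Square this and sum over the centers $t_1=T+5$, $t_{k+1}=t_k+\ell(t_k)/4$. The larger intervals have bounded overlap. For large $\Lambda$ we obtain $\|e^\phi v\|_{t\geq T+5}^2\leq\frac12\|e^\phi v\|_{t\geq T}^2$, that is, $\|e^\phi v\|_{t\geq T+5}\leq\|e^\phi v\|_{[T,T+5]}$. Consequently
\[
\|v\|_{t\geq T+6}\leq\exp\big(-c_1\epsi(T)^{\delta-1}\big)\|v\|_{t\geq T}.
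\]
Iterating in $T$ and using the mean value inequality for $|u|$ gives \eqref{eq:decay}; the powers of $r$ that appear are absorbed because $\epsi(t)\to0$. For the same reason, \eqref{eq:decay} is incompatible with (a). \qed

\section{Proof of Theorem \ref{thm:ucp}}\label{sec:ucp}

Suppose that (b) holds. Then $\sup_{B_{5r}}|u|\leq Ce^{-\phi(t)}$ for small $r=e^{-t}$, where $\phi$ is nondecreasing and $\phi(t)/t\to\infty$. By \eqref{eq:osgood} and Fubini's theorem,
\begin{equation}\label{eq:div}
\int^\infty\phi(t)e^{-\kappa t}\,dt=\infty .
\end{equation}
Let $\mathbf e$ be the axis of the circular cone inside $\Gamma$, and let $w$ be any partial derivative of $u$, of any order. We show that $w(s\mathbf e)=0$ for small $s>0$. By analyticity and connectedness, this gives $u\equiv0$.

Let $\epsi_1(t)=C\omega(5r)+3r$. Choose a cutoff $\eta$ such that
\begin{align*}
\eta=1\ &\text{ on }\{r/3<|x|<3r,\ \angle(x,\mathbf e)<\rho-\epsi_1(t)+r\},\\
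\operatorname{supp}\eta\ &\subset\{r/4<|x|<4r,\ \angle(x,\mathbf e)<\rho-\epsi_1(t)+2r\},
\end{align*}
with $|\nabla^k\eta|\leq Cr^{-2k}$. Its support is at distance at least $cr^2$ from $\Omega^c$. So $f=-\Delta(\eta w)$ satisfies $\|f\|_{L^1}\leq Cr^{-C}e^{-\phi(t)}$. For $r/2<s<2r$,
\[
w(s\mathbf e)=c_d\int\big[(s-|x|e^{i\angle(x,\mathbf e)})(s-|x|e^{-i\angle(x,\mathbf e)})\big]^{-a}f(x)\,dx,
\]
where $c_d|x|^{-2a}$ is the fundamental solution of $-\Delta$. If $x\in\operatorname{supp}f$ and $s$ lies in the simply connected set $\{r/2<|s|<2r,\ |\arg s|<\rho-\epsi_1(t)\}$, then both factors have modulus at least $cr^2$. The integral is therefore holomorphic in $s$ there.

These extensions agree on overlaps. Hence, for large $T$, the function $F(z)=w(e^{-z}\mathbf e)$ extends holomorphically to
\[
G=\{\Re z>T,\ |\Im z|<\rho-\epsi_1(\Re z)\},\quad\text{with}\quad\log|F(z)|\leq-\tfrac12\phi(\Re z).
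\]

To pass to a full half-strip, set
\[
\Xi(z)=z-\Lambda\int_T^\infty\epsi_1(s-2)\tanh\frac{z-s}{4}\,ds,\qquad|\Im z|<\rho .
\]
Here $\Lambda$ is large, and $T$ is so large that $\Lambda\int_{T-2}^\infty\epsi_1\leq1$. For real $x,y$ with $|y|<\pi$,
\[
\Big|\tanh\frac{x+iy}{4}\Big|\leq1,\qquad\Im\tanh\frac{x+iy}4=\frac{\sin(y/2)}{\cosh(x/2)+\cos(y/2)}.
\]
So $|\Xi(z)-z|\leq1$. Moreover, if $\Re z>T+1$, then $\Im\Xi(z)=(1-b)\Im z$ with $c\Lambda\epsi_1(\Re z-1)\leq b\leq1$. For large $\Lambda$, it follows that $\Xi$ maps $\{\Re z>T+1,\ |\Im z|<\rho\}$ into $G$.

Thus $H(\zeta)=F(\Xi(\kappa^{-1}\log\zeta))$ is bounded and holomorphic on a half-plane $\{\Re\zeta\geq R\}$. By \eqref{eq:div},
\[
\int_\bR\frac{\log|H(R+i\xi)|}{1+\xi^2}\,d\xi=-\infty.
\]
A bounded holomorphic function with this property vanishes identically \cite[Chapter~III]{Koo}. Hence $F\equiv0$. \qed

\section{Solutions without an expansion}\label{sec:ex}

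Until Section \ref{sec:last}, $\Gamma$, $\rho$ and $\omega$ are as in Theorem \ref{thm:ex}. Distances and balls are taken in the cylinder, and $\pn$ denotes the derivative along the inward normal.

\subsection{Setup}

For $t\geq0$, put
\[
\tau(t)=e^{3\kappa t/4}+\int_0^\infty\frac{e^{-2\kappa|t-s|}}{\omega(e^{-s})}\,ds,\qquad\Theta(t)=\int_0^t\tau,
\]
and let $\Theta=0$ for $t<0$. The function $\tau$ is nondecreasing, $\tau(t+1)\leq C\tau(t)$, and $1/\tau(t)\leq C\omega(e^{-t})$. The hypothesis on $\omega$ gives $\int_0^\infty\tau e^{-\kappa t}dt<\infty$. Hence $\Theta$ is convex, and
\begin{equation}\label{eq:Theta}
\tau+\Theta\leq Ce^{\kappa t},\qquad\int_0^\infty\Theta e^{-\kappa t}dt<\infty,\qquad\tau(t)+\Theta(t+1)\leq C\Theta(t)\ \text{ for }t\geq1 .
\end{equation}
For integers $j\geq j_0$, with $j_0$ large, let $\tau_j=\lceil\tau(j)\rceil$ and $h_j=e^{-5\kappa j/4}$. Then $\tau_jh_j$ is small and $1/(\tau_jh_j)\leq\tau_j$. Let $L=3\sup_j\tau_{j+1}/\tau_j$.

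Choose $\sigma^j:S^{d-2}\to\{\pm1\}$ so that, for each sign, every ball of radius $Ch_j$ contains a ball of radius $h_j$ on which $\sigma^j$ has that sign. Use coordinates $(t,y,s)$ with $s=\vartheta-\varrho(y)$. For $j\leq t<j+1$, assign signs in a layer outside $\Gamma$ by
\[
\sigma=\begin{cases}
\sigma^j(y),&0<\tau_js<1,\\
(-1)^{\lfloor2\tau_jt\rfloor},&1\leq\tau_js<2,\\
\operatorname{sgn}y_1,&2\leq\tau_js<L.
\end{cases}
\]
Fix points $x_\pm$ interior to $\{\sigma=\pm1\}$, in the third sublayer and with $j_0<t<j_0+1$. The \emph{reservoir} $R_\pm$ is the component of the interior of $\{\sigma=\pm1\}$ that contains $x_\pm$. Let $V_\pm>0$ be the Green's function of $\cL$ in $R_\pm$ with pole $x_\pm$.

Next choose balls $D_k$ with centers $p_k\in\p\Gamma$, and signs $\sigma_k$, as follows. Each $D_k$ belongs to one block $j=j(k)>j_0$ and has radius $ch_j$. The doubles $2D_k$ are disjoint and lie in $\{j<t<j+1\}$. The $y$-coordinate of $p_k$ is the center of a ball of radius $h_j$ on which $\sigma^j=\sigma_k$. Finally, every point of $\p\Gamma\cap\{j\leq t\leq j+1\}$ is within $Ch_j$ of balls of both signs from that block.

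There is a Harnack chain in $R_{\sigma_k}$ from $x_{\sigma_k}$ to the middle of $D_k\setminus\overline\Gamma$ with at most $C\Theta(j)$ balls. It consists of three parts.
\begin{itemize}
\item Move in $t$ through the third sublayer, at $y=\sigma_ke_1$. This takes $C\sum_{i\leq j}\tau_i$ balls.
\item Enter a slab of the second sublayer that has sign $\sigma_k$ and is within $1/\tau_j$ of $p_k$ in $t$. Move in $y$ along this slab to $p_k$'s value of $y$. This takes $C\tau_j$ balls.
\item Travel a distance $C/\tau_j$ through the channel of width $h_j$ in the first sublayer. This takes $C/(\tau_jh_j)\leq C\tau_j$ balls.
\end{itemize}
The second part uses that $S^{d-2}$ is connected, and this is where $d\geq3$ matters. Thus $2D_k\setminus\overline\Gamma\subset R_{\sigma_k}$, and Hopf's lemma gives
\begin{equation}\label{eq:hopf}
\pn V_{\sigma_k}\geq e^{-C_1\Theta(j)}\quad\text{on }\p\Gamma\cap D_k .
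\end{equation}
Using \eqref{eq:Theta}, fix $\Lambda$ so large that $\phi=\Lambda\Theta$ satisfies
\begin{equation}\label{eq:phi}
\phi(j-1)\geq(C_1+1)\Theta(j)\quad\text{for }j\geq2 .
\end{equation}

\subsection{A Phragm\'en--Lindel\"of estimate}

Let $\cQ$ be the real linear span of the growing solutions $Q_l=e^{\nu_lt}\psi_l$. For $Q\in\cQ$, put
\[
\|Q\|_\phi=\max_{\p\Gamma}e^{-\phi(t)}|\pn Q|.
\]
The maximum exists because the expression tends to $0$ as $t\to\pm\infty$.

\begin{lemma}\label{lem:PL}
For $Q\in\cQ$ and $t\geq0$, we have $|Q(t,\theta)|\leq\exp(Ce^{\kappa t})\|Q\|_\phi$.
\end{lemma}

\begin{proof}
In this proof we use the Euclidean variable $X=e^t\theta$. The function $\widetilde Q=|X|^{-a}Q$ is harmonic in $\Gamma$, has polynomial growth, and vanishes on $\p\Gamma$, where
\[
|\pn\widetilde Q|\leq|X|^{-d/2}e^{\phi(\log|X|)}\|Q\|_\phi .
\]
Fix $X_0\in\Gamma$ with $R=|X_0|\geq1$. Let $\mathbf e$ be the axis of the circular cone containing $\Gamma$, and let $S=\{w\in\mathbb C:|\arg w|<\rho\}$. Put
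\[
w_0=C'R,\qquad Z=X-X_0+w_0\mathbf e,\qquad w_\pm=|Z|e^{\pm i\angle(Z,\mathbf e)}.
\]
If $C'$ is large, depending on $\rho$, then for all $X$ in a neighborhood of $\overline\Gamma$ the arc
\[
\mathcal C=\{|Z|e^{i\vartheta}:|\vartheta|\leq\angle(Z,\mathbf e)\}
\]
lies in $S$, at distance at least $1$ from $\p S$. Moreover $|Z|-1\geq c_2|X|$ for some $c_2>0$.

Let $\Psi(r)=2\phi(\log(r/c_2))$. For $w\in\overline S$, define
\[
K(w)=\exp\Big(-\frac4\pi\int_1^\infty\frac{\zeta}{\zeta^2+s^2}\,\Psi(s^{1/\kappa})\,ds\Big),\qquad\zeta=1+w^\kappa .
\]
The integral converges by \eqref{eq:Theta}, and $K(w_0)\geq e^{-CR^\kappa}$. The real part of $\zeta/(\zeta^2+s^2)$ is positive, and its integral over $s>|\zeta|$ is $\pi/4$. Hence $|K(w)|\leq e^{-\Psi(|w|)}$.

Let $\Phi(X)=c_d|X|^{-2a}$ be the fundamental solution. Since $2a$ is an integer,
\[
\Phi_w(X)=c_d\big[(w-w_+)(w-w_-)\big]^{-a}=c_d\big[(Z-w\mathbf e)\cdot(Z-w\mathbf e)\big]^{-a}
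\]
has a single-valued branch for $w\notin\mathcal C$ that is positive at $w=0$. For $w\in\p S$ it is bounded and harmonic in $X$ near $\overline\Gamma$. Therefore
\[
E(X)=\frac1{2\pi i}\int_{\p S}\frac{K(w)\,\Phi_w(X)}{K(w_0)(w-w_0)}\,dw
\]
is harmonic near $\overline\Gamma$, and $|E|\leq e^{CR^\kappa}$.

If $|Z|\geq2w_0$, then $\Phi_{w_0}(X)=\Phi(X-X_0)$. By the residue theorem, $E(X)-\Phi(X-X_0)$ is then the same integral taken over the contour at distance $1/2$ around $\mathcal C$. Consequently
\[
|\Phi(X-X_0)-E(X)|\leq e^{CR^\kappa}|X|\,e^{-2\phi(\log|X|)}\quad\text{for }|X|\geq CR .
\]
This decays faster than any power of $|X|$, so Green's formula gives
\[
\widetilde Q(X_0)=-\int_{\p\Gamma}\big(\Phi(X-X_0)-E(X)\big)\,\pn\widetilde Q\,dS .
\]
On $\p\Gamma\cap B_{CR}$, both $|X|^{-d/2}$ and $\Phi(X-X_0)$ are integrable, and $e^\phi\leq e^{CR^\kappa}$. The lemma follows.
\end{proof}

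\subsection{Choosing the boundary values}

Fix a point $x_*\in\Gamma$ with $t=0$. Let $T$ be a large integer and $C_2$ a large constant, and from now on keep only the balls with $j(k)\geq T$. Let $\cM$ be the set of signed measures $\mu$ on $\p\Gamma$ that are supported in $\{t\leq T\}\cup\bigcup_k\frac12\overline{D_k}$ and satisfy
\begin{equation}\label{eq:M}
\sigma_k\mu\geq0\text{ on }D_k,\qquad\int e^\phi\,d|\mu|\leq C_2,\qquad\int\pn Q\,d\mu=Q(x_*)\ \text{ for all }Q\in\cQ .
\end{equation}
This set is convex, and it is compact and metrizable in the weak$^*$ topology.

\begin{lemma}\label{lem:moment}
One can choose $T$ and $C_2$ so that the following holds. For any probability measures $\pi_k$ on $\p\Gamma\cap\frac12\overline{D_k}$, there is $\mu\in\cM$ whose restriction to each $D_k$ is a multiple of $\pi_k$.
\end{lemma}

\begin{proof}
Let $\cM'$ be the compact convex set of measures with all the required properties except the last condition in \eqref{eq:M}. We claim that
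\begin{equation}\label{eq:sample}
\sup_{\mu\in\cM'}\int\pn Q\,d\mu\geq\tfrac14C_2\|Q\|_\phi\quad\text{for all }Q\in\cQ .
\end{equation}
By Lemma \ref{lem:PL}, the right side is at least $Q(x_*)$ when $C_2$ is large. The Hahn--Banach separation theorem then shows that evaluation at $x_*$ is represented by a measure in $\cM'$, as desired.

To prove \eqref{eq:sample}, let $\|Q\|_\phi=1$ and $q=\pn Q$. Let the maximum of $e^{-\phi}|q|$ be attained at $p$, at time $t_0$. If $t_0\leq T$, use a point mass at $p$.

Otherwise put $N=e^{\kappa t_0}$. We use analyticity up to an analytic boundary for the Dirichlet problem \cite{MN}: in an analytic chart of $\p\Gamma$ centered at $p$, the function $q$ extends holomorphically to a complex ball of fixed radius, where it is bounded by $C\sup_{|t-t_0|\leq1}|Q|$. The constants are uniform in $p$ by translation invariance. By Lemma \ref{lem:PL}, this bound is at most $e^{CN}|q(p)|$.

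Restrict $q$ to a real line through $p$ in the chart, with parameter $z$, and let $z$ be complex. The subharmonic function $\log|q(z)/q(0)|$ is at most $CN$ on a fixed disc. It is at most $CN|z|$ on the real diameter, by the maximality of $p$ and because $\phi'\leq CN$ there. The maximum principle in the two half-discs gives
\[
\log|q(z)/q(0)|\leq CN|z|\log(1/|z|)\quad\text{for small }z.
\]
If $T$ is large, then $|q(z)|\leq2|q(0)|$ for $|z|\leq N^{-9/8}$. By the Schwarz lemma, $|q(z)-q(0)|\leq\frac12|q(0)|$ for $|z|\leq N^{-9/8}/6$.

For $j=\lfloor t_0\rfloor$ we have $h_j\leq CN^{-5/4}$. So, for large $T$, this neighborhood of $p$ contains $\p\Gamma\cap D_k$ for some $k$ with $\sigma_k=\operatorname{sgn}q(p)$, and $\phi$ varies by at most $\log2$ on it. Hence $\sigma_kq\geq\frac14e^\phi$ on $\p\Gamma\cap D_k$. A suitable multiple of $\pi_k$ gives \eqref{eq:sample}.
\end{proof}

Let $G_\Gamma$ be the Green's function of $\cL$ in $\Gamma$. For $\mu\in\cM$, put
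\[
H_\mu=\int\pn G_\Gamma(\cdot,p)\,d\mu(p)-G_\Gamma(\cdot,x_*) .
\]

\begin{lemma}\label{lem:H}
For $\mu\in\cM$ and $x=(t,\theta)\in\Gamma$ with $t\geq T$,
\[
|H_\mu(x)|\leq Ce^{-\phi(t-1)}\big(1+\dist(x,\operatorname{supp}\mu)^{1-d}\big).
\]
\end{lemma}

\begin{proof}
Let $t_1=t-1$, and split $\mu=\mu'+\mu''$ into its parts at times $<t_1$ and $\geq t_1$. The part $\mu''$ has total variation at most $C_2e^{-\phi(t_1)}$, so the usual Poisson kernel bound controls its contribution. By the eigenfunction expansion of $G_\Gamma$, the rest of $H_\mu(x)$ is $\sum_l(2\nu_l)^{-1}\gamma_le^{-\nu_lt}\psi_l(\theta)$, where
\[
\gamma_l=\int\pn Q_l\,d\mu'-Q_l(x_*)=-\int\pn Q_l\,d\mu'' .
\]
The concave function $s\mapsto\nu_ls-\phi(s)$ is bounded by its value at $t_1$ on at least one of the half-lines $\{s\leq t_1\}$ and $\{s\geq t_1\}$. Use the corresponding formula for $\gamma_l$, together with $\|\psi_l\|_{C^1}\leq C\nu_l^C$. This gives $|\gamma_l|\leq C\nu_l^Ce^{\nu_lt_1-\phi(t_1)}$. Finally, $\sum_l\nu_l^Ce^{-\nu_l}<\infty$ by Weyl's law.
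\end{proof}

\subsection{Opening the windows}

Let $M$ be a large constant. For $\mu\in\cM$, define $U_\mu=H_\mu$ in $\Gamma$, and
\[
U_\mu=\pm MV_\pm+\sum_{\sigma_k=\pm1}\int_{D_k}\pn G_{R_\pm}(\cdot,p)\,d\mu(p)\quad\text{in }R_\pm .
\]
The Poisson kernel here is dominated by that of the exterior of $\Gamma$. So the sum converges, and $U_\mu|_{\p D_k}$ depends continuously on $\mu$ in the uniform norm. By the sign condition in \eqref{eq:M}, $\pm U_\mu\geq MV_\pm$ in $R_\pm$.

Fix $k$, and let $j=j(k)$. Let $z_k^0$ solve $\cL z=0$ in $D_k\setminus\p\Gamma$, with $z=U_\mu$ on $\p D_k$ and $z=0$ on $\p\Gamma$. Then $\cL z_k^0=-J_k\,dS$ in $D_k$, where $J_k$ is the sum of the two inward normal derivatives of $z_k^0$ on $\p\Gamma$.

On $\p\Gamma\cap\frac12D_k$, the contribution from the side of $\Gamma$ is at most $Ch_j^{-d}e^{-\phi(j-1)}$ in modulus, by Lemma \ref{lem:H}. On the other side, $\sigma_kz_k^0\geq MV_{\sigma_k}$. Note that $e^{-\Theta(j)}$ decays faster than any power of $h_j$. So \eqref{eq:hopf} and \eqref{eq:phi} give, for $M$ large and uniformly in $k$ and $\mu$,
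\begin{equation}\label{eq:J}
\tfrac12Me^{-C_1\Theta(j)}\leq\sigma_kJ_k\leq C_Mh_j^{-d}\quad\text{on }\p\Gamma\cap\tfrac12D_k .
\end{equation}

For $\eta$ between $0$ and half the radius of $D_k$, consider the \emph{window}
\[
W_k(\eta)=\{p\in\p\Gamma:\dist(p,p_k)<\eta\}.
\]
Let $z_{k,\eta}$ be the $H_0^1$ solution of $\cL z=J_k\,dS$ in $(D_k\setminus\p\Gamma)\cup W_k(\eta)$. Thus $z_k^0+z_{k,\eta}$ is a solution across the window. Define the mass
\[
\mathsf m_k(\eta)=\sigma_k\int_{\p\Gamma}z_{k,\eta}\,dS.
\]
By \eqref{eq:J} and the maximum principle, $\sigma_kz_{k,\eta}$ is nonnegative, positive on the window, and nondecreasing in $\eta$. Hence $\mathsf m_k$ is strictly increasing, with $\mathsf m_k(0)=0$.

The underlying $H_0^1$ space consists of the functions in $H_0^1(D_k)$ with zero trace on $\p\Gamma\setminus W_k(\eta)$. These nested spaces vary continuously with $\eta$, as one sees by dilating the window. So $z_{k,\eta}$ is continuous in $(\eta,\mu)$ with values in $H^1$.

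For the largest window, compare with the solution for a constant right side, and use a bump function in the variational characterization of the mass of the latter. This gives
\[
\mathsf m_k\geq cMh_j^de^{-C_1\Theta(j)}\geq C_2e^{-\phi(j)}\geq|\mu|(D_k),
\]
if $M$ is large. Hence there is a unique $\eta_k=\eta_k(\mu)$ with $\mathsf m_k(\eta_k)=|\mu|(D_k)$, and it is continuous in $\mu$.

Let $\pi_k(\mu)$ be the probability measure proportional to $z_{k,\eta_k}dS$, or the point mass at $p_k$ if $\eta_k=0$. It is weak$^*$ continuous in $\mu$. To each $\mu\in\cM$ assign the set
\[
\{\mu'\in\cM:\ \mu'|_{D_k}\text{ is a multiple of }\pi_k(\mu)\text{ for every }k\}.
\]
This set is convex, and it is nonempty by Lemma \ref{lem:moment}. The assignment has closed graph. By the Kakutani--Fan--Glicksberg theorem \cite{Fan}, a map with nonempty convex values and closed graph, from a nonempty compact convex subset of a locally convex space to itself, has a fixed point. We obtain $\mu\in\cM$ such that
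\begin{equation}\label{eq:fix}
\mu|_{D_k}=z_{k,\eta_k}\,dS\quad\text{for every }k .
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{thm:ex}}

Fix this $\mu$, and let
\[
\Omega'=\Gamma\cup R_+\cup R_-\cup\bigcup_kW_k(\eta_k).
\]
By \eqref{eq:fix}, the contribution of $\mu|_{D_k}$ to $U_\mu$ is the $\cL$-harmonic replacement of $z_{k,\eta_k}$ in $\Gamma\cup R_+\cup R_-$. It belongs to $H_0^1(\Omega')$. By \eqref{eq:J}, its energy is at most
\[
\int_{\p\Gamma}J_kz_{k,\eta_k}\,dS\leq Ch_j^{-d}e^{-\phi(j)}.
\]
There are at most $Ch_j^{1-d}$ balls in block $j$, so these contributions are summable in $H_0^1(\Omega')$. The remaining terms of $U_\mu$ have their singularities in $\{t\leq T\}$. Hence $\zeta U_\mu\in H_0^1(\Omega')$ for every smooth $\zeta(t)$ that is supported in $\{t>T\}$ and equals $1$ for large $t$.

On each half of $D_k$, the functions $U_\mu$ and $z_k^0+z_{k,\eta_k}$ solve the same Dirichlet problem, so they coincide. Thus $\cL U_\mu=0$ across every window, and so in all of $\Omega'\cap\{t>T\}$.

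Let $\Omega$ be the component of $\Omega'\cap\{t>T\}$ that contains $\Gamma\cap\{t>T\}$. Let $u=e^{at}U_\mu$ in $\Omega$. Return to the variable $x$ and dilate by $e^T$. The Dirichlet energy of $u$ equals the energy for $\cL$ on the cylinder, so $u$ solves \eqref{eq:main}. It is nonzero, because $H_\mu$ is analytic in $\Gamma\setminus\{x_*\}$ and has a pole at $x_*$.

The reservoirs have thickness at most $C/\tau(t)$. So $0$ is $\omega$-conical, and also $r^{3\kappa/4}$-conical, with cone $\Gamma$. By Lemma \ref{lem:H}, $u$ decays faster than any power along every ray inside $\Gamma$. Thus case (a) of Theorem \ref{thm:dich} is impossible, and $u$ vanishes to infinite order. \qed

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}\label{sec:last}

Theorem \ref{thm:ucp} with $\delta=0$ shows that (ii) implies (i). Theorem \ref{thm:ex} shows that (i) fails if the second integral in (ii) converges. It remains to treat an $\omega$ that is not Dini. This is the familiar failure of Hopf's lemma, and we recall the argument by Carleman's differential inequality.

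Choose a smooth function $\epsi(t)\in(0,\rho/2)$ with $\epsi(t)\leq\omega(e^{-t})$ and $\int^\infty\epsi=\infty$. Let $u$ be a positive solution in $\Omega=\{\vartheta<\rho-\epsi(t)\}$, and let $h(t)=\|v(t)\|$. The first Dirichlet eigenvalue of a cap has negative derivative with respect to its radius. Hence
\[
hh''\geq\|v(t)\|_1^2\geq(\nu_1^2+c\epsi(t))h^2 .
\]
Suppose that $u$ has an expansion. Then $P\geq0$, so $m=\nu_1-a$, and $k(t)=e^{\nu_1t}h(t)$ has a finite positive limit. But $(k'-2\nu_1k)'\geq c\epsi k$ then forces $k'\to+\infty$, a contradiction. \qed

\end{document}
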